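\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ba}{\bm{a}}\newcommand{\bd}{\bm{d}}\newcommand{\bff}{\bm{f}}
\newcommand{\bg}{\bm{g}}\newcommand{\bh}{\bm{h}}\newcommand{\br}{\bm{r}}
\newcommand{\bs}{\bm{s}}\newcommand{\bu}{\bm{u}}\newcommand{\bv}{\bm{v}}
\newcommand{\bw}{\bm{w}}\newcommand{\bx}{\bm{x}}\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}\newcommand{\beps}{\bm{\varepsilon}}
\newcommand{\BA}{\bm{A}}\newcommand{\BB}{\bm{B}}\newcommand{\BD}{\bm{D}}
\newcommand{\BG}{\bm{G}}\newcommand{\BH}{\bm{H}}\newcommand{\BL}{\bm{L}}
\newcommand{\BM}{\bm{M}}\newcommand{\BP}{\bm{P}}\newcommand{\BQ}{\bm{Q}}
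\newcommand{\BU}{\bm{U}}\newcommand{\BV}{\bm{V}}\newcommand{\BW}{\bm{W}}
\newcommand{\BX}{\bm{X}}\newcommand{\BY}{\bm{Y}}\newcommand{\BZ}{\bm{Z}}
\newcommand{\BLam}{\bm{\Lambda}}\newcommand{\BPi}{\bm{\Pi}}\newcommand{\I}{\bm{I}}
\newcommand{\A}{\mathcal{A}}\newcommand{\MS}{\mathcal{S}}\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}\,}\renewcommand{\Pr}{\mathbb{P}}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\ran}{ran}

\title{\bf Self-Calibration via Linear Least Squares:\\ A Short Proof of the Recovery Guarantees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sensors with unknown gains can sometimes be calibrated from the very data they are meant to measure. Ling and Strohmer showed that, in three models of the form $\by_l=\BD\BA_l\bx_l+\beps_l$, the diagonal matrix $\BD$ and the signals are stably recovered by linear least squares or by a spectral method. We give a short proof of their guarantees, for all three models and all of their sensing matrices. It rests on a lower tail bound for sums of positive semidefinite matrices and on one moment inequality for linear forms. The resulting sampling conditions contain one logarithm instead of two or four. One estimate in the original statements, the condition number bound, is false when the normalizing vector is long. We give a counterexample and a correction, and show that the error bound obtained from that estimate is nevertheless true.
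\end{abstract}

\section{Introduction}

A measurement is only as reliable as our knowledge of the instrument that produced it. If the gains of the sensors are unknown and no reference signal is available, they have to be inferred together with the signal. This task is called \emph{self-calibration}. A basic model for it is
\begin{equation}\label{eq:model}
\by_l=\BD\BA_l\bx_{0,l}+\beps_l,\qquad 1\le l\le p,
\end{equation}
with known matrices $\BA_l\in\CC^{m\times n}$, unknown gains $\BD=\diag(\bd)$, unknown signals $\bx_{0,l}$ and noise $\beps_l$. The data are bilinear in the unknowns, but division by the gains makes the noiseless equations linear in the reciprocal gains and the signals. Stable recovery then comes down to one question: how large is the second smallest singular value of this linear system? This paper answers it with very little computation.

\subsection{State of the art}

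Problems such as \eqref{eq:model} have been treated by lifting and convex programming \cite{ARR,BR} and by gradient descent \cite{CJ}. The linearization appears in work of Balzano and Nowak \cite{BN} and of Bilen, Puy, Gribonval and Daudet \cite{BPGD}. Ling and Strohmer \cite{LS} proved that it is stable for three models and several random sensing matrices. They show that a normalized Gram matrix is close to its mean in operator norm. For each of six cases they center the summands, expand their squares block by block, bound them by truncation or in an Orlicz norm, and apply a matrix Bernstein inequality.

Li, Lee and Bresler \cite{LLB} analyze an eigenvector method for the third model, with flat gains and well-conditioned signals. They too bound the deviation of the Gram matrix block by block. For random masks, Li and Xia \cite{LX} study a lifted estimator, and quote the $\log^2 n$ mask count of \cite{LS} for the linear one. We know of no shorter proof of the theorems of \cite{LS}.

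Several ideas used below are borrowed. That lower tails of positive semidefinite sums need only low moments is the theme of Oliveira's paper \cite{Oli}; the inequality we use is in Tropp \cite[Appendix~A]{T25}. Gross, Krahmer and Kueng \cite[Proposition~8]{GKK} exploit positivity in the same spirit for coded diffraction patterns, and theirs is the closest argument we know. Projecting out the signals, as in Section~\ref{s:proof2}, goes back to \cite{BN}. The quadratic form in Section~\ref{s:proof3} is that of the cross-relation method \cite{XLTK,LKR}.

\subsection{Our contributions}

We reprove Theorems 3.1, 3.3, 3.5 and 3.9 of \cite{LS} under weaker sampling conditions, with the one correction explained in Remark~\ref{rem:false}. Three observations shorten the proof.
\begin{enumerate}[(i)]
\item To bound the second smallest singular value from below, one may work on \emph{any} hyperplane. On a suitable one, the normalized Gram matrix has mean $\I$.
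\item A lower bound needs only the uncentered second moments of the summands, so there is no truncation and no Orlicz norm. The matching upper bound involves only the two diagonal blocks.
\item The summands have the form $\BW=\BZ^*\BZ$ with $\BZ$ linear in the random variables. A fourth moment inequality then bounds $\E\BW^2$ by a small multiple of $\E\BW$, without any computation of $\E\BW^2$.
\end{enumerate}
In two cases we first eliminate the unknowns that occur in only one summand. Beyond textbook facts, the only result we quote is the matrix Laplace transform bound, Theorem~\ref{thm:laplace}, which also underlies the Bernstein inequalities used in \cite{LS}.

\subsection{Notation and outline}

We write $\langle\bu,\bv\rangle=\bu^*\bv$. The symbol $\|\cdot\|$ denotes the Euclidean or operator norm, $\|\cdot\|_F$ the Frobenius norm, and $\odot$ the entrywise product. The numbers $\sigma_1(\BM)\le\sigma_2(\BM)\le\cdots$ are the square roots of the eigenvalues of $\BM^*\BM$, and $\kappa(\BM)=\|\BM\|/\sigma_1(\BM)$. A hyperplane is a complex subspace of codimension one. A \emph{Gaussian} matrix has independent standard complex normal entries. A \emph{mask} is a diagonal matrix of independent uniform signs. DFT and Hadamard matrices are scaled to have entries of modulus one.

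Section~\ref{s:model} describes the models and algorithms, Section~\ref{s:main} states the results, and Section~\ref{s:proof} proves them. Two general probabilistic lemmas are proved in the Appendix. The algorithms are those of \cite{LS}, where numerical experiments can be found.

\section{Problem setup: Three self-calibration models}\label{s:model}

\subsection{The models}

In \eqref{eq:model}, the gains and the signals are deterministic, $\BD$ is invertible, and every $\bx_{0,l}$ is nonzero.

\paragraph{Model 1: repeated measurements.} All $\bx_{0,l}$ equal one vector $\bx_0$, and the $\BA_l$ are independent. The signal variable is $\bx\in\CC^n$. We put $\bx_l=\bx$ for all $l$, and $N=m+n$.

\paragraph{Model 2: diverse inputs.} The signals are arbitrary and the $\BA_l$ are independent. The signal variable is $\bx=(\bx_1,\dots,\bx_p)\in\CC^{np}$, with true value $\bx_0=(\bx_{0,1},\dots,\bx_{0,p})$, and $N=m+np$.

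\paragraph{Model 3: multiple snapshots.} This is Model 2, except that all $\BA_l$ equal one matrix $\BA$.

\subsection{Linear least squares approach}

For $\bz=(\bs,\bx)\in\CC^N$ with $\bs\in\CC^m$, let
\[
\MS\bz=\big(\diag(\by_l)\bs-\BA_l\bx_l\big)_{l=1}^p .
\]
Write $\MS=\MS_0+\delta\MS$, where $\MS_0$ is the noiseless part. Then $\MS_0\bz_0=0$ for $\bz_0=(d_1^{-1},\dots,d_m^{-1},\bx_0)$. To fix the scale, choose $\bw$ with $\bw^*\bz_0\ne0$ and a scalar $c\neq0$, and solve
\begin{equation}\label{eq:ls}
\min_{\bz}\ \|\MS\bz\|^2+|\bw^*\bz-c|^2 .
\end{equation}
The target is $\alpha\bz_0$, where $\alpha=c/(\bw^*\bz_0)$. Appending the row $\bw^*$ to $\MS$ and $\MS_0$ gives matrices $\A_{\bw}$ and $\A_{\bw,0}$. Their difference $\delta\A$ has norm $\|\delta\MS\|$.

\subsection{Spectral method}

One can dispense with $\bw$ by solving instead
\begin{equation}\label{eq:svd}
\min_{\|\bz\|=1}\|\MS\bz\| .
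\end{equation}

\section{Theoretical results}\label{s:main}

The three models lead to the same conclusion with different parameters $0<\nu_-\le\nu\le\nu_+$, so we state it once. Put
\[
\rho=\frac{|\bw^*\bz_0|}{\|\bw\|\|\bz_0\|},\qquad \tau=\frac{\|\bw\|^2}{\nu},\qquad \eta=\frac{2\|\delta\A\|}{\sqrt\nu},\qquad
\bar\kappa^2=\frac{6(1+\tau)}{\min\{1,\tau\rho^2\}}\cdot\frac{\nu_+}{\nu_-}.
\]
With the parameters given below, $\eta$ is the noise level of \cite{LS} and $\bar\kappa$ is the condition number bound stated there. We say that \emph{the recovery bounds hold} if the following are true for every admissible $\bw$ and $c$ and for all noise vectors.
\begin{enumerate}[(R1)]
\item $\sigma_2(\MS_0)^2\ge\nu_-/2$ and $\nu/2\le\|\MS_0\|^2\le3\nu_+$.
\item The condition number satisfies
\[
\kappa(\A_{\bw,0})^2\le\frac{(3+\tau)(1+2\tau)}{\tau\rho^2}\cdot\frac{\nu_+}{\nu_-}.
\]
In particular, $\kappa(\A_{\bw,0})\le\bar\kappa$ if $\|\bw\|^2\le\nu$, and $\kappa(\A_{\bw,0})\le\frac{2\sqrt3}{\rho}\sqrt{\nu_+/\nu_-}$ if $\|\bw\|^2=\nu$.
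\item Let $k$ be either $\kappa(\A_{\bw,0})$ or $\bar\kappa$. If $k\eta<1$, then \eqref{eq:ls} has a unique solution $\hat\bz$, and
\[
\frac{\|\hat\bz-\alpha\bz_0\|}{\|\alpha\bz_0\|}\le\frac{k\eta}{1-k\eta}\le k\eta\Big(1+\frac{2}{1-k\eta}\Big).
\]
\end{enumerate}
Below, $d_{\min},d_{\max}$ are the extreme values of $|d_i|$, and $x_{\min},x_{\max}$ are those of $\|\bx_{0,l}\|$. We set $c_0=10^{-6}$, a constant we have not tried to optimize. Each theorem gives a failure probability $3Ne^{-c_0/K}$ for an explicit $K$. Since $N\ge2$, this is at most $N^{-\gamma}$ whenever
\begin{equation}\label{eq:sampling}
(\gamma+3)\,K\log N\le c_0 .
\end{equation}

\subsection{Self-calibration via repeated measurements}

We consider (a) Gaussian $\BA_l$, and the masked matrices $\BA_l=\BH\BM_l$. Here the $\BM_l$ are independent masks, and $\BH$ is a fixed $m\times n$ submatrix of a DFT or Hadamard matrix of order $\max\{m,n\}$. It may be (b) tall or (c) fat.

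\begin{theorem}\label{thm:1}
In Model 1, let $K=\frac1p\big(1+\frac nm\big)$ and
\[
\nu=mp,\qquad \nu_-=p\min\{d_{\min}^2\|\bx_0\|^2,m\},\qquad \nu_+=p\max\{d_{\max}^2\|\bx_0\|^2,m\}.
\]
In each of the cases (a), (b), (c), the recovery bounds hold with probability at least $1-3Ne^{-c_0/K}$.
\end{theorem}

\begin{remark}
By \eqref{eq:sampling}, for $\gamma\ge1$ it suffices that $p\ge C\gamma\max\{1,n/m\}\log(m+n)$ with an absolute constant $C$. Theorem 3.1 of \cite{LS} requires a further factor $\log(m+n)$ in case (a), and $\gamma\log(mp)$ in cases (b) and (c).
\end{remark}

\begin{remark}[A correction]\label{rem:false}
Theorems 3.1, 3.3 and 3.5 of \cite{LS} assert that $\kappa(\A_{\bw,0})\le\bar\kappa$ with no restriction on $\|\bw\|$. This is false. In any of the models, choose the moduli of the gains and the norms of the signals so that $\nu_-=\nu=\nu_+$, and suppose that (R1) holds. Let $\rho<1$. A unit vector in the span of $\bz_0$ and $\bw$ that is orthogonal to $\bw$ lies at distance $\rho$ from $\CC\bz_0$. Hence $\sigma_1(\A_{\bw,0})\le\rho\sqrt{3\nu}$. Since $\|\A_{\bw,0}\|\ge\|\bw\|$, we get
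\[
\kappa(\A_{\bw,0})^2\ge\frac{\tau}{3\rho^2}.
\]
For $\rho=1/5$ and $\tau=25$ the right side exceeds $208$, whereas $\bar\kappa^2=156$. The same example shows that, for $\tau\ge1$, the bound on $\kappa(\A_{\bw,0})$ in (R2) is sharp up to a factor of $6$.

The faulty step in \cite{LS} is the inequality $|\langle\widetilde\bw,\bu\rangle|\ge|\langle\widetilde\bw,\bu_1\rangle\langle\bu_1,\bu\rangle|$, which fails for $\bu\perp\widetilde\bw$. The recovery guarantee itself is unharmed: by (R3), the error bound with $\bar\kappa$ is true for every $\bw$.
\end{remark}

\subsection{Blind deconvolution via diverse inputs}

We consider (a) Gaussian $\BA_l$, and (b) $\BA_l=\BH_l\BM_l$. In (b), the $n$ columns of $\BH_l$ are drawn uniformly without replacement from a DFT or Hadamard matrix of order $m\ge2$, and $\BM_l$ is an independent mask.

\begin{theorem}\label{thm:2}
In Model 2, let $K=\frac1p+\frac nm$ in case (a) and $K=\frac1p+\frac{n-1}{m-1}$ in case (b). Let
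\begin{equation}\label{eq:nu}
\nu=m,\qquad \nu_-=x_{\min}^2\min\Big\{pd_{\min}^2,\frac m{x_{\max}^2}\Big\},\qquad \nu_+=x_{\max}^2\max\Big\{pd_{\max}^2,\frac m{x_{\min}^2}\Big\}.
\end{equation}
The recovery bounds hold with probability at least $1-3Ne^{-c_0/K}$.
\end{theorem}

\subsection{Self-calibration from multiple snapshots}

Let $\BG$ be the Gram matrix of the unit vectors $\bv_l=\bx_{0,l}/\|\bx_{0,l}\|$.

\begin{theorem}\label{thm:3}
In Model 3, let $\BA$ be Gaussian and $K=\frac{\|\BG\|}p+\frac nm$. With the parameters \eqref{eq:nu}, the recovery bounds hold with probability at least $1-3Ne^{-c_0/K}$.
\end{theorem}

\begin{remark}
In place of \eqref{eq:sampling}, the conditions in \cite{LS} require $(\gamma+1)K\log^2N$ to be small in Models 2(a) and 3, and $\gamma^3K\log^4N$ to be small, with $\gamma\ge1$, in Model 2(b).
\end{remark}

\subsection{Theoretical results for the spectral method}

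\begin{theorem}\label{thm:svd}
Let $\hat\bz$ solve \eqref{eq:svd}. If $\|\delta\MS\|<\sigma_2(\MS_0)$, then
\[
\min_{\alpha_0\in\CC}\frac{\|\alpha_0\hat\bz-\bz_0\|}{\|\bz_0\|}\le\frac{\|\delta\MS\|}{\sigma_2(\MS_0)-\|\delta\MS\|}.
\]
On the events of Theorems~\ref{thm:1}, \ref{thm:2} and \ref{thm:3}, we have $\sigma_2(\MS_0)\ge\sqrt{\nu_-/2}$.
\end{theorem}

\section{Proofs}\label{s:proof}

We normalize the system as in \cite{LS}. Let $\bv_l=\bx_{0,l}/\|\bx_{0,l}\|$, $\bg_l=\BA_l\bv_l$ and $\BLam_l=\diag(\bg_l)$. Define
\[
\BL\bs=\frac1{\sqrt p}(\BLam_l\bs)_{l=1}^p,\qquad \BB\bx=\frac1{\sqrt\nu}(\BA_l\bx_l)_{l=1}^p,\qquad \BZ=[\,\BL,\ -\BB\,].
\]
Then $\MS_0=\BQ\BZ\BP$. In Model 1, $\BQ=\I$ and $\BP=\diag(\sqrt p\,\|\bx_0\|\BD,\sqrt{mp}\,\I_n)$. In Models 2 and 3,
\[
\BQ=\diag\big(\|\bx_{0,1}\|\I_m,\dots,\|\bx_{0,p}\|\I_m\big),\qquad
\BP=\diag\Big(\sqrt p\,\BD,\frac{\sqrt m\,\I_n}{\|\bx_{0,1}\|},\dots,\frac{\sqrt m\,\I_n}{\|\bx_{0,p}\|}\Big).
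\]
In all cases $\nu_-=\sigma_1(\BQ)^2\sigma_1(\BP)^2$ and $\nu_+=\|\BQ\|^2\|\BP\|^2$. Everything follows from two properties:
\begin{enumerate}[(I)]
\item $\|\BL^*\BL-\I\|\le\frac1{20}$ and $\|\BB^*\BB-\I\|\le\frac1{20}$;
\item $\|\BZ\bu\|^2\ge\frac12\|\bu\|^2$ for all $\bu$ in some hyperplane $E\subset\CC^N$.
\end{enumerate}

\begin{proposition}\label{prop:det}
If (I) and (II) hold, then the recovery bounds hold.
\end{proposition}

\begin{proof}
On the hyperplane $\BP^{-1}E$ we have $\|\MS_0\bz\|^2\ge\frac12\nu_-\|\bz\|^2$, so $\sigma_2(\MS_0)^2\ge\nu_-/2$ by the Courant--Fischer theorem. Also $\|\BZ\|^2\le\|\BL\|^2+\|\BB\|^2\le3$ and $\MS_0(0,\bx)=-\sqrt\nu\,\BB\bx$. This gives (R1).

Let $\bu_0=\bz_0/\|\bz_0\|$. Since $\MS_0\bu_0=0$,
\[
\A_{\bw,0}^*\A_{\bw,0}\succeq\tfrac12\nu_-(\I-\bu_0\bu_0^*)+\bw\bw^* .
\]
A plane containing $\bu_0$ and $\bw$ is invariant under the right side, which acts as $\frac12\nu_-\I$ on its orthogonal complement. On the plane, the trace is $\frac12\nu_-+\|\bw\|^2$ and the determinant is $\frac12\nu_-\|\bw\|^2\rho^2$. The smaller eigenvalue is at least the determinant divided by the trace, and this quotient is at most $\frac12\nu_-$. Using $\nu_-\le\nu$, we obtain
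\begin{equation}\label{eq:smin}
\sigma^2:=\sigma_1(\A_{\bw,0})^2\ge\frac{\nu_-\|\bw\|^2\rho^2}{\nu_-+2\|\bw\|^2}\ge\frac{\nu_-\tau\rho^2}{1+2\tau}.
\end{equation}
Together with $\|\A_{\bw,0}\|^2\le(3+\tau)\nu_+$, this proves the general bound in (R2). The special cases follow because $(3+\tau)(1+2\tau)\le6(1+\tau)$ for $\tau\le1$.

Both choices of $k$ in (R3) satisfy $k\ge\sqrt\nu/(2\sigma)$. For $\kappa(\A_{\bw,0})$ this follows from (R1), and for $\bar\kappa$ from \eqref{eq:smin} and $\nu_+\ge\nu$. So $\|\delta\A\|/\sigma\le k\eta<1$, and $\sigma_1(\A_{\bw})\ge\sigma-\|\delta\A\|>0$. The data vector $(0,c)$ of \eqref{eq:ls} equals $(\A_{\bw}-\delta\A)\alpha\bz_0$. Therefore $\hat\bz-\alpha\bz_0=-\A_{\bw}^\dagger\,\delta\A\,\alpha\bz_0$, where $\dagger$ denotes the pseudoinverse. The relative error is thus at most $\|\delta\A\|/(\sigma-\|\delta\A\|)\le k\eta/(1-k\eta)$.
\end{proof}

We turn to probability. We may assume $K\le1/40$, since otherwise $3Ne^{-c_0/K}>1$. The entries of $\BA_l$ are linear forms in independent Gaussians or signs (in Model 2(b), conditionally on $\BH_l$). So Lemma~\ref{lem:mom} applies to them. Moreover, $\E\overline{(\BA_l\bu)_i}(\BA_l\bu')_i=\langle\bu,\bu'\rangle$ for all $\bu,\bu'\in\CC^n$ and all $l,i$. Hence
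\[
\E\BL^*\BL=\I,\qquad \E\BB^*\BB=\I,\qquad \E\langle\BL\bs,\BB\bx\rangle=\frac1{\sqrt{p\nu}}\Big(\sum_i\bar s_i\Big)\sum_l\langle\bv_l,\bx_l\rangle,
\]
and consequently
\begin{equation}\label{eq:mean}
\E\BZ^*\BZ\preceq2\I,\qquad \E\|\BZ\bu\|^2=\|\bu\|^2\quad\text{on}\quad E_0=\Big\{(\bs,\bx):\sum_is_i=0\Big\}.
\end{equation}
In Model 3 we write $\ba_i^T$ for the rows of $\BA$, and $\BV$ for the $p\times n$ matrix with rows $\bv_l^T$. Thus $\|\BV\|^2=\|\BG\|$ and $\|\BV\|_F^2=p$.

\begin{proposition}\label{prop:I}
In every case, (I) fails with probability at most $2Ne^{-c_0/K}$.
\end{proposition}

\begin{proof}
We check the hypothesis of Lemma~\ref{lem:tail}(b), with $R=2K$, for each of the two matrices. The lemma with $t=1/20$ then gives the claim, since their dimensions add up to $N$.

In Models 1 and 2, $\BL^*\BL$ is the sum of the independent diagonal matrices $\BLam_l^*\BLam_l/p$, and $\E|g_{l,i}|^{2q}\le2^{q-1}q!$ by Lemma~\ref{lem:mom}. So $R=2/p$ works. In Model 3, the $i$-th diagonal entry of $\BL^*\BL$ is $\|\BV\ba_i\|^2/p=\sum_j\lambda_j|\xi_{ij}|^2/p$. Here $\lambda_j\le\|\BG\|$ are the eigenvalues of $\BV^*\BV$, and $(\xi_{ij})$ is Gaussian by unitary invariance. The same argument, with summands indexed by $j$, gives $R=2\|\BG\|/p$.

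In Models 1(a) and 2(a), $\BB^*\BB=\sum\br^*\br$, where the rows $\br$ of $\BB$ are independent and $\E\|\br\|^2=n/\nu\le K$. By Lemma~\ref{lem:mom},
\begin{equation}\label{eq:row}
\E\bu^*(\br^*\br)^q\bu=\E\|\br\|^{2(q-1)}|\br\bu|^2\le q!\,(2K)^{q-1}\,\E|\br\bu|^2 .
\end{equation}
In Model 3, $\BB^*\BB=\I_p\otimes\BA^*\BA/m$, and we apply \eqref{eq:row} to the rows of $\BA/\sqrt m$. In Model 1(b,c), the summands $\BA_l^*\BA_l/(mp)$ have norm $\|\BH\|^2/(mp)\le K$, which suffices. In Model 2(b), $\BB^*\BB=\I$.
\end{proof}

It remains to show in each model that, outside an event of probability $Ne^{-c_0/K}$, (II) holds whenever (I) does.

\subsection{Self-calibration from repeated measurements}\label{s:proof1}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
We write $\BZ^*\BZ$ as a sum of independent positive semidefinite matrices $\BW$ that satisfy
\begin{equation}\label{eq:key}
\E\BW^2\preceq5K\,\E\BW .
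\end{equation}
In case (a), take $\BW=\br^*\br$, where $\br$ runs over the rows of $\BZ$. These are independent, with $\E\|\br\|^2=1/p+n/\nu=K$. So \eqref{eq:key} follows from the computation \eqref{eq:row} with $q=2$.

In cases (b) and (c), take $\BW=\BZ_l^*\BZ_l$, where $\BZ_l=[\,\BLam_l/\sqrt p,\ -\BA_l/\sqrt{mp}\,]$ is the $l$-th block of rows. The mask cancels in $\BA_l\BA_l^*=\BH\BH^*$, so $\BZ_l\BZ_l^*\preceq\BLam_l\BLam_l^*/p+K\I$. For fixed $\bu$, the vectors $\bff=\BZ_l\bu$ and $\bg_l$ are both linear in the signs. By Lemma~\ref{lem:mom},
\[
\E\bu^*\BW^2\bu=\E\bff^*\BZ_l\BZ_l^*\bff\le\sum_i\E\Big(\frac{|g_{l,i}|^2}p+K\Big)|f_i|^2\le\Big(\frac4p+K\Big)\E\|\bff\|^2 .
\]
This is \eqref{eq:key}, because $\|\bff\|^2=\bu^*\BW\bu$ and $1/p\le K$.

By \eqref{eq:key} and \eqref{eq:mean}, $\sum\E\BW^2\preceq10K\I$. Apply Lemma~\ref{lem:tail}(a) on $E_0$ with $\mu=1$ and $t=1/2$. It gives (II) except with probability $Ne^{-1/(80K)}$.
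\end{proof}

\subsection{Blind deconvolution via diverse inputs}\label{s:proof2}

In the two remaining cases that need a new argument, Models 2(b) and 3, some unknowns occur in only one independent block, so the blocks are not small. We minimize over those unknowns first. The next lemma shows that this is enough.

\begin{lemma}\label{lem:angle}
Assume (I), and let $(\BU,\BU')$ be $(\BL,\BB)$ or $(\BB,\BL)$. If $\dist(\BU\bff,\ran\BU')^2\ge0.9\|\bff\|^2$ for all $\bff$ in a hyperplane, then (II) holds.
\end{lemma}

\begin{proof}
For such $\bff$, the projection of $\BU\bff$ onto $\ran\BU'$ has squared norm at most $(1.05-0.9)\|\bff\|^2$. Thus, for every $\bh$,
\[
|\langle\BU\bff,\BU'\bh\rangle|\le\sqrt{0.15\cdot1.05}\,\|\bff\|\|\bh\|\le0.4\|\bff\|\|\bh\|,
\]
and so $\|\BU\bff-\BU'\bh\|^2\ge(0.95-0.4)(\|\bff\|^2+\|\bh\|^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
In case (a), the rows of $\BZ$ are independent with $\E\|\br\|^2=K$, so the proof of Theorem~\ref{thm:1}(a) applies unchanged.

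In case (b), the projection onto $\ran\BA_l$ is $\BPi_l=\BH_l\BH_l^*/m$, which does not depend on the mask. We have
\[
\dist(\BL\bs,\ran\BB)^2=\sum_l\bs^*\BW_l\bs,\qquad \BW_l=\frac1p\BLam_l^*(\I-\BPi_l)\BLam_l\succeq0 .
\]

\emph{Second moment.} Given $\BH_l$, the vectors $\bg_l$ and $\bff=(\I-\BPi_l)\BLam_l\bs$ are linear in the signs, and $|g_{l,i}|^2$ has conditional mean one. By Lemma~\ref{lem:mom},
\[
p^2\,\E\|\BW_l\bs\|^2=\sum_i\E|g_{l,i}|^2|f_i|^2\le4\,\E\|\bff\|^2\le4\|\bs\|^2 .
\]
Hence $\sum_l\E\BW_l^2\preceq4K\I$.

\emph{Mean.} Suppose $\sum_is_i=0$, and let $\bh_1,\dots,\bh_n$ be the columns of $\BH_l$. Averaging over the signs gives
\[
\E\|\BPi_l\BLam_l\bs\|^2=\frac1m\sum_{j,k=1}^n|v_{l,j}|^2\,\E|\langle\bh_k,\bh_j\odot\bs\rangle|^2 .
\]
The terms with $k=j$ vanish. For $k\ne j$ and given $\bh_j$, the column $\bh_k$ is uniform among the other $m-1$ columns, so the expectation is $m\|\bs\|^2/(m-1)$ by Parseval's identity. The right side therefore equals $\frac{n-1}{m-1}\|\bs\|^2$, and $\sum_l\E\bs^*\BW_l\bs\ge(1-K)\|\bs\|^2$.

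Apply Lemma~\ref{lem:tail}(a) with $t=1/40$. Except with probability $Ne^{-c_0/K}$, we get $\sum_l\bs^*\BW_l\bs\ge0.95\|\bs\|^2$ whenever $\sum_is_i=0$. Lemma~\ref{lem:angle} completes the proof.
\end{proof}

\subsection{Self-calibration from multiple snapshots}\label{s:proof3}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Identify $\bx$ with the $p\times n$ matrix $\BX$ whose rows are $\bx_l^T$. The $p$ entries of $\BL\bs$ that belong to sensor $i$ form the vector $s_i\BV\ba_i/\sqrt p$, and those of $\BB\bx$ form $\BX\ba_i/\sqrt m$. Define independent positive semidefinite matrices $\BW_1,\dots,\BW_m$ by
\[
\bx^*\BW_i\bx=\frac1{mp}\Big(\|\BV\ba_i\|^2\|\BX\ba_i\|^2-|\langle\BV\ba_i,\BX\ba_i\rangle|^2\Big).
\]
If (I) holds, then $0<\|\BV\ba_i\|^2\le1.05p$ for all $i$, and so
\begin{equation}\label{eq:dist}
\dist(\BB\bx,\ran\BL)^2=\sum_i\frac p{\|\BV\ba_i\|^2}\,\bx^*\BW_i\bx\ge\frac1{1.05}\sum_i\bx^*\BW_i\bx .
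\end{equation}

\emph{Second moment.} We have $\|\BW_i\|\le\|\BV\ba_i\|^2\|\ba_i\|^2/(mp)$ and $\BW_i^2\preceq\|\BW_i\|\BW_i$. By Lemma~\ref{lem:mom} with $q=4$,
\[
\E\bx^*\BW_i^2\bx\le\frac{\E\|\BV\ba_i\|^4\|\ba_i\|^2\|\BX\ba_i\|^2}{m^2p^2}\le\frac{192\,n}{m^2}\|\bx\|^2 .
\]
Hence $\sum_i\E\BW_i^2\preceq192K\I$.

\emph{Mean.} Wick's formula reads $\E(\ba_i^*\BM\ba_i)(\ba_i^*\BM'\ba_i)=\Tr\BM\,\Tr\BM'+\Tr(\BM\BM')$. On the hyperplane $\Tr(\BV^*\BX)=0$ it gives
\[
\sum_i\E\bx^*\BW_i\bx=\frac1p\Big(p\|\BX\|_F^2+\|\BV\BX^*\|_F^2-\|\BV^*\BX\|_F^2\Big)\ge\Big(1-\frac{\|\BG\|}p\Big)\|\bx\|^2\ge(1-K)\|\bx\|^2 .
\]

Apply Lemma~\ref{lem:tail}(a) with $t=1/40$. Except with probability $Ne^{-c_0/K}$, we get $\sum_i\bx^*\BW_i\bx\ge0.95\|\bx\|^2$ on this hyperplane. Since $0.95/1.05>0.9$, the claim follows from \eqref{eq:dist} and Lemma~\ref{lem:angle}.
\end{proof}

\subsection{Proof for the spectral method}

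\begin{proof}[Proof of Theorem~\ref{thm:svd}]
The bound on $\sigma_2(\MS_0)$ is part of (R1). Let $\bu=\bz_0-\hat\bz\hat\bz^*\bz_0$, so that $\|\bu\|=\min_{\alpha_0}\|\alpha_0\hat\bz-\bz_0\|$. The vector $\hat\bz$ is an eigenvector of $\MS^*\MS$ for its smallest eigenvalue, and $\bu\perp\hat\bz$. Hence $\MS\bu\perp\MS\hat\bz$ and $\|\MS\bu\|\ge\sigma_2(\MS)\|\bu\|$. By Weyl's inequality,
\[
\|\delta\MS\|\|\bz_0\|\ge\|\MS\bz_0\|\ge\|\MS\bu\|\ge\big(\sigma_2(\MS_0)-\|\delta\MS\|\big)\|\bu\| .\qedhere
\]
\end{proof}

\appendix
\section{Appendix}

The results collected here are standard and have nothing to do with calibration. The first is Khintchine's inequality combined with H\"older's.

\begin{lemma}\label{lem:mom}
Let the $\xi_k$ be independent uniform signs, or independent standard complex normal variables. If $\bff_1,\dots,\bff_q$ are vectors whose entries are linear forms in the $\xi_k$, then
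\[
\E\prod_{j=1}^q\|\bff_j\|^2\le2^{q-1}q!\prod_{j=1}^q\E\|\bff_j\|^2 .
\]
\end{lemma}

\begin{proof}
By expanding the squared norms and applying H\"older's inequality, it suffices to show $\E|f|^{2q}\le2^{q-1}q!$ for $f=\sum_k\beta_k\xi_k$ with $\sum_k|\beta_k|^2=1$. In the Gaussian case this moment equals $q!$. For signs, expand $f^q\bar f^q$. The mixed moments of signs are nonnegative and at most those of independent real standard normal variables $\zeta_k$. So $\E|f|^{2q}\le\E(\sum_k|\beta_k|\zeta_k)^{2q}=(2q-1)!!\le2^{q-1}q!$.
\end{proof}

\begin{theorem}[Tropp {\cite[Theorem~3.6]{T12}}]\label{thm:laplace}
For a finite family of independent Hermitian $J\times J$ random matrices $\BX_k$ with finite $\E e^{\BX_k}$, and for real $y$,
\[
\Pr\Big\{\lambda_{\max}\Big(\sum_k\BX_k\Big)\ge y\Big\}\le e^{-y}\,\Tr\exp\Big(\sum_k\log\E e^{\BX_k}\Big).
\]
\end{theorem}

Since $\log\BM\preceq\BM-\I$ for positive definite $\BM$, this probability is at most
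\begin{equation}\label{eq:laplace}
J\exp\Big(\lambda_{\max}\Big(\sum_k(\E e^{\BX_k}-\I)\Big)-y\Big).
\end{equation}
Part (a) of the next lemma is the lower tail bound of \cite[Appendix~A]{T25}, restricted to a subspace. Part (b) is Bernstein's classical argument.

\begin{lemma}\label{lem:tail}
Let $\BY=\sum_k\BW_k$ be a finite sum of independent positive semidefinite $J\times J$ matrices, and let $0<t\le1$.
\begin{enumerate}[(a)]
\item Suppose that $\sum_k\E\BW_k^2\preceq v\I$, and that $\E\bu^*\BY\bu\ge\mu\|\bu\|^2$ on a fixed subspace $E$. Then, except with probability $Je^{-t^2/(2v)}$, we have $\bu^*\BY\bu\ge(\mu-t)\|\bu\|^2$ for all $\bu\in E$.
\item Suppose that $\E\BY=\I$, and that $\E\BW_k^q\preceq q!\,R^{q-1}\E\BW_k$ for all $k$ and all integers $q\ge2$. Then $\|\BY-\I\|\le t$ except with probability $2Je^{-t^2/(8R)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\BPi$ is the projection onto $E$, then $(\BPi\BW_k\BPi)^2\preceq\BPi\BW_k^2\BPi$. So we may compress to $E$ and assume that $E$ is the whole space. For $\theta>0$, positivity gives $e^{-\theta\BW_k}-\I\preceq-\theta\BW_k+\theta^2\BW_k^2/2$. Apply \eqref{eq:laplace} with $\BX_k=-\theta\BW_k$ and $y=-\theta(\mu-t)$. The failure probability is at most $J\exp(-\theta t+\theta^2v/2)$. Take $\theta=t/v$.

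(b) For $\theta=t/(4R)$, the exponential series gives
\[
\E e^{\theta\BW_k}-\I\preceq\frac\theta{1-\theta R}\,\E\BW_k\preceq\theta\Big(1+\frac t2\Big)\E\BW_k .
\]
By \eqref{eq:laplace}, $\Pr\{\lambda_{\max}(\BY)\ge1+t\}\le Je^{-\theta t/2}=Je^{-t^2/(8R)}$. The lower tail follows from (a) with $\mu=1$ and $v=2R$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ARR} A.~Ahmed, B.~Recht and J.~Romberg, Blind deconvolution using convex programming, \emph{IEEE Trans. Inform. Theory} 60 (2014).
\bibitem{BR} S.~Bahmani and J.~Romberg, Lifting for blind deconvolution in random mask imaging: identifiability and convex relaxation, arXiv:1501.00046.
\bibitem{BN} L.~Balzano and R.~Nowak, Blind calibration of sensor networks, \emph{Proc. IPSN} (2007).
\bibitem{BPGD} \c{C}.~Bilen, G.~Puy, R.~Gribonval and L.~Daudet, Convex optimization approaches for blind sensor calibration using sparsity, \emph{IEEE Trans. Signal Process.} 62 (2014).
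\bibitem{CJ} V.~Cambareri and L.~Jacques, Through the haze: a non-convex approach to blind gain calibration for linear random sensing models, arXiv:1610.09028.
\bibitem{GKK} D.~Gross, F.~Krahmer and R.~Kueng, Improved recovery guarantees for phase retrieval from coded diffraction patterns, arXiv:1402.6286.
\bibitem{LKR} K.~Lee, F.~Krahmer and J.~Romberg, Spectral methods for passive imaging: non-asymptotic performance and robustness, arXiv:1708.04343.
\bibitem{LX} S.~Li and Y.~Xia, Stable recovery guarantees for blind deconvolution under random mask assumption, arXiv:2503.03765.
\bibitem{LLB} Y.~Li, K.~Lee and Y.~Bresler, Blind gain and phase calibration via sparse spectral methods, arXiv:1712.00111.
\bibitem{LS} S.~Ling and T.~Strohmer, Self-calibration and bilinear inverse problems via linear least squares, arXiv:1611.04196. Statements and numbering refer to the arXiv text.
\bibitem{Oli} R.~I.~Oliveira, The lower tail of random quadratic forms, with applications to ordinary least squares and restricted eigenvalue properties, arXiv:1312.2903.
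\bibitem{T12} J.~A.~Tropp, User-friendly tail bounds for sums of random matrices, \emph{Found. Comput. Math.} 12 (2012), 389--434.
\bibitem{T25} J.~A.~Tropp, Comparison theorems for the minimum eigenvalue of a random positive-semidefinite matrix, arXiv:2501.16578.
\bibitem{XLTK} G.~Xu, H.~Liu, L.~Tong and T.~Kailath, A least-squares approach to blind channel identification, \emph{IEEE Trans. Signal Process.} 43 (1995).
\end{thebibliography}

\end{document}
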